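# A short proof of the Varchenko–Wright theorem on critical points and the mKdV hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varchenko and Wright proved that the families of critical points generated from the trivial critical point of the $\widehat{\mathfrak{sl}}_N$ master function are invariant under the mKdV flows, and that the flows act by polynomial vector fields. We prove the full theorem by a short induction in which each step is one scalar first-order linear equation. The same argument proves invariance in every affine type.

## 1. Introduction

Starting from $(1,\dots,1)$, the generation procedure of Mukhin and Varchenko [MV1] produces in $m$ steps an $m$-parameter family of $N$-tuples of polynomials. The roots of a generic member form a critical point of an $\widehat{\mathfrak{sl}}_N$ master function, and each member defines a Miura oper. The main theorem of Varchenko and Wright [VW, Theorem 5.1 and Corollary 5.2] says that every mKdV flow acts on this family through a polynomial vector field on $\mathbb C^m$, and that the flows of index $r>2m$ act trivially. The case $N=2$ goes back to Adler and Moser [AM].

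**Known proofs.** There are two in [VW].

1. The first [VW, §§4–5] passes to the scalar KdV hierarchy through $N-1$ Miura maps. It uses the theorems of Drinfeld and Sokolov that these maps are gauge invariant and intertwine the flows. It then analyses the common kernel of their differentials, using the coefficients of $\partial^{N-2}$ and $\partial^{N-3}$. Further arguments exclude unwanted kernel elements and establish polynomiality.
2. The second [VW, §7] identifies the tuples with tau-functions of flags in the Segal–Wilson Grassmannian, by means of a Wronskian identity. Invariance then follows from Wilson's theorem that such tau-functions solve the hierarchy.

The Miura-map method was later adapted to types $A_2^{(2)}$, $A_{2n}^{(2)}$ and $C_n^{(1)}$ in [VWW, VWo1, VWo2], which leave the other types to future work. Related descriptions of these polynomials [KL, dC, GM] rest on tau-functions or Wronskian determinants. I know of no earlier proof of the theorem that is simpler than those in [VW].

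**What is new.** We strengthen the induction hypothesis: we follow the motion of the dressing matrix of the oper, rather than of the oper alone. The error at each step is then a single scalar function, and moving the new integration constant cancels it. This gives:

- A proof of the full theorem (§3) that uses no KdV hierarchy, pseudodifferential operators, Miura maps, Grassmannians or tau-functions. Tangency and polynomiality are obtained together, at every point of $\mathbb C^m$.
- Two by-products (§4): the vector fields are triangular, so their flows are complete, and the invariance theorem holds in all affine types.

The proof uses no lemma of [VW]. It needs only the two facts that make the statement meaningful: the flows are well defined [DS], and the family exists [MV1]. The second is reproved in the Appendix.

**Credit.** The gauge transformation in Step 1 is from [MV2]. It is also used in [VW], as are expansion at $x=\infty$ and the final degree count. Adjusting one integration constant at a time comes from [AM] and [VW]. Our induction hypothesis is the classical Sato–Wilson equation of the dressing method (see [W]). The compatibility of Bäcklund transformations with time flows is also a classical theme [A, TW].

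## 2. Definitions and statement

Fix $N\ge2$ and read indices modulo $N$. Write $\partial=d/dx$, $f'=\partial f$, $\log' f=f'/f$ and $\operatorname{Wr}(f,h)=fh'-f'h$.

### Matrices

We use $N\times N$ matrices depending on a parameter $\lambda$, with matrix units $e_{a,b}$. Put
$$
\Lambda=e_{2,1}+\dots+e_{N,N-1}+\lambda e_{1,N},\qquad H_j=e_{j,j}-e_{j+1,j+1},
$$
$$
E_j=e_{j,j+1}\quad(1\le j<N),\qquad E_N=\lambda^{-1}e_{N,1}.
$$
Grade the matrix algebra by $\deg(\lambda^ne_{a,b})=nN+a-b$. Then $\deg\Lambda=1$ and $\deg E_j=-1$. The matrices of degree $i$ are the $D\Lambda^i$ with $D$ diagonal and independent of $\lambda$. We write $M=M^++M^-$, where $M^+$ collects the components of degree $\ge0$ and $M^-$ those of negative degree.

For $D=\operatorname{diag}(D_1,\dots,D_N)$, direct multiplication gives
$$
DE_j=D_jE_j,\quad E_jD=D_{j+1}E_j,\quad E_j^2=0,\quad E_j\Lambda E_j=E_j,\quad [E_j,\Lambda]=H_j. \tag{1}
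$$
In particular $[D,E_j]=\alpha_j(D)E_j$, where $\alpha_j(D)=D_j-D_{j+1}$.

### The mKdV flows

A *Miura oper* is an operator $L=\partial+\Lambda+V(x)$ with $V$ diagonal and traceless. By [DS], there is a series $T=1+(\text{terms of negative degree})$ such that
$$T^{-1}LT=\partial+\Lambda+\sum_{i\le0}b_i(x)\Lambda^i$$
with scalar functions $b_i$, and $T\Lambda^rT^{-1}$ does not depend on the choice of $T$. For $r\ge1$, the $r$-th mKdV equation is
$$
\frac{\partial L}{\partial t_r}=X_r(L),\qquad X_r(L):=\bigl[L,(T\Lambda^rT^{-1})^+\bigr].
$$

### The family

For a tuple $(y_1,\dots,y_N)$ of monic polynomials in $x$, put $w_j=y_{j-1}y_{j+1}$. The Miura oper of the tuple is defined by
$$
V=\sum_i(\log' y_i)H_i,\qquad\text{so that}\qquad \alpha_j(V)=\log'\bigl(y_j^2/w_j\bigr). \tag{2}
$$

Fix a sequence $J=(j_1,\dots,j_m)$ in $\{1,\dots,N\}$. We define tuples $\mathbf y^0=(1,\dots,1),\ \mathbf y^1,\dots,\mathbf y^m$. At step $\ell$ we use the following abbreviations, which refer to the tuple $\mathbf y^{\ell-1}$:
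$$
j=j_\ell,\quad E=E_j,\quad y=y_j,\quad w=w_j,\quad k=\deg y,\quad d_\ell=\deg w+1-2k .
$$
The tuple $\mathbf y^\ell$ is obtained by replacing $y$ with
$$
\tilde y=f+c_\ell\,y,\qquad\text{where}\qquad \operatorname{Wr}(y,f)=d_\ell\,w . \tag{3}
$$
Here $c_\ell$ is a new parameter, and $f$ is monic of degree $k+d_\ell$ with zero coefficient of $x^k$. The step does not change $w$.

The integers $d_\ell$ depend only on $J$. We assume that $J$ is *degree increasing*, meaning that all $d_\ell>0$. Then $f$ exists at every step ([MV1], or the Appendix).

Let $L_\ell=\partial+\Lambda+V_\ell$ be the Miura oper of $\mathbf y^\ell$. The family $L_m(c)$, for $c=(c_1,\dots,c_m)\in\mathbb C^m$, is the family $\mu^J(c)$ of [VW].

**Theorem 1.** *Let $J$ be degree increasing. For every $r\ge1$ there is a polynomial vector field $\Gamma_r$ on $\mathbb C^m$ such that*
$$
X_r\bigl(L_m(c)\bigr)=\Gamma_r(V_m)(c)\qquad\text{for all }c\in\mathbb C^m .
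$$
*If $r\ge2m$, then $\Gamma_r=0$ and $X_r(L_m(c))=0$ for all $c$.*

Thus $L_m(c(t))$ solves the $r$-th mKdV equation whenever $c(t)$ is an integral curve of $\Gamma_r$. The family is invariant under all the flows, and is fixed pointwise by those with $r\ge2m$.

## 3. Proof of Theorem 1

Let $R=\mathbb C[c_1,\dots,c_m]$. Since $\operatorname{Wr}(y,x^i)=(i-k)x^{i+k-1}+(\text{lower terms})$, equation (3) determines the coefficients of $f$ from the top down. The only divisions are by nonzero integers $i-k$, because the coefficient of $x^k$ is prescribed. By induction, the entries of $\mathbf y^\ell$ lie in $\mathbb C[c_1,\dots,c_\ell][x]$.

We work over the ring
$$K=\{p/q:\ p,q\in R[x],\ q\text{ monic in }x\}.$$
Its elements can be specialized at every $c\in\mathbb C^m$. Polynomial vector fields on $\mathbb C^m$ act on $K$ as derivations commuting with $\partial$. Expansion at $x=\infty$ embeds $K$ in $R((x^{-1}))$, so
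$$
\gamma\in K,\quad \gamma'=0\quad\Longrightarrow\quad\gamma\in R. \tag{4}
$$
We regard derivations $\delta$ and matrices as operators on column vectors, so that $T\delta T^{-1}=\delta-\delta(T)T^{-1}$.

### Step 1. The dressing matrix

At step $\ell$ put
$$
g=g_\ell=\log'(\tilde y/y)=\frac{d_\ell\,w}{y\,\tilde y}\in K .
$$
The logarithmic derivative of the last expression is $-\log'(y^2/w)-g$. By (2), this means $g'+\alpha_j(V_{\ell-1})g+g^2=0$. So (1) gives
$$
(1+gE)\,L_{\ell-1}\,(1-gE)=L_{\ell-1}+gH_j-\bigl(g'+\alpha_j(V_{\ell-1})g+g^2\bigr)E=L_\ell .
$$
Set $T_0=1$ and $T_\ell=(1+gE)T_{\ell-1}$. Since $(1+gE)^{-1}=1-gE$, we obtain
$$
L_\ell=T_\ell(\partial+\Lambda)T_\ell^{-1}. \tag{5}
$$

Now fix $r$. For a polynomial vector field $\Gamma$, define
$$
P_\ell(\Gamma)=T_\ell\Lambda^rT_\ell^{-1}-\Gamma(T_\ell)T_\ell^{-1},
\qquad\text{so that}\qquad
\Gamma+P_\ell(\Gamma)=T_\ell(\Gamma+\Lambda^r)T_\ell^{-1}.
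$$
Then $P_0(\Gamma)=\Lambda^r$, and
$$
P_\ell(\Gamma)=(1+gE)\,P_{\ell-1}(\Gamma)\,(1-gE)-\Gamma(g)E . \tag{6}
$$
The operators $\Gamma+\Lambda^r$ and $\partial+\Lambda$ commute, hence so do their conjugates by $T_\ell$. That is, for every $\Gamma$,
$$
\Gamma(V_\ell)=[L_\ell,P_\ell(\Gamma)] . \tag{7}
$$

### Step 2. Removing the negative part

**Lemma.** *For each $\ell=0,\dots,m$ there is a polynomial vector field $\Gamma$ with $P_\ell(\Gamma)^-=0$.*

*Proof.* For $\ell=0$ take $\Gamma=0$. Suppose that $P=P_{\ell-1}(\Gamma)$ has no negative part. Let $P^0$ and $P^1$ be its components of degrees $0$ and $1$. By (6) and (1),
$$
P_\ell(\Gamma)^-=g[E,P^0]-g^2E(P^0+P^1)E-\Gamma(g)E=uE
$$
for some $u\in K$. The left side of (7) has degree $0$, so the degree $-1$ component of (7) reads
$$
u'+\alpha_j(V_\ell)\,u=0 .
$$
By (2), $\alpha_j(V_\ell)=\log'(\tilde y^2/w)$. Hence the same equation is satisfied by
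$$
\rho:=\frac{\partial g}{\partial c_\ell}=-\frac{d_\ell\,w}{\tilde y^{2}} .
$$
Since $w$ is monic, $\rho$ is invertible in $K$. So $\gamma_\ell:=u/\rho$ lies in $K$ and has zero derivative. By (4), it is a polynomial in $c$.

Add $\gamma_\ell\,\partial/\partial c_\ell$ to $\Gamma$. This does not change $P_{\ell-1}(\Gamma)$, because $T_{\ell-1}$ does not involve $c_\ell$. By (6), it therefore changes $P_\ell(\Gamma)$ by $-\gamma_\ell\rho E=-uE$, which cancels the negative part. ∎

### Step 3. Conclusion

Let $\Gamma_r=\sum_\ell\gamma_\ell\,\partial/\partial c_\ell$ be the field constructed in the Lemma for $\ell=m$. Since $T_m=1+(\text{terms of negative degree})$, all components of $\Gamma_r(T_m)T_m^{-1}$ have negative degree. Thus
$$P_m(\Gamma_r)=P_m(\Gamma_r)^+=(T_m\Lambda^rT_m^{-1})^+,$$
and (7) becomes
$$
\Gamma_r(V_m)=\bigl[L_m,(T_m\Lambda^rT_m^{-1})^+\bigr].
$$
Specialize at any $c\in\mathbb C^m$. By (5), $T_m(c)$ is an admissible choice of $T$ for $L_m(c)$, with all $b_i=0$. So the right side is $X_r(L_m(c))$.

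Finally, $T_\ell$ and $T_\ell^{-1}$ have no components of degree below $-\ell$. Hence $P_\ell(0)=T_\ell\Lambda^rT_\ell^{-1}$ has none of degree below $r-2\ell$. If $r\ge2m$, the construction therefore gives $u=0$ at every step, and $\Gamma_r=0$. This proves Theorem 1. ∎

**Example.** Take $N=2$, $J=(1,2)$ and $r=3$, and put $z=x+c_1$. Then
$$\mathbf y^2=(z,\tilde y),\qquad \tilde y=z^3-c_1^3+c_2,\qquad g_1=1/z,\qquad g_2=3z^2/\tilde y.$$
The matrix $P_1(0)=\lambda(\Lambda+g_1H_1-g_1^2E_1)$ has components of degrees $3,2,1$, so $\gamma_1=0$. At the second step $u=g_1^2g_2^2=9z^2/\tilde y^2$ and $\rho=-3z^2/\tilde y^2$. Hence $\Gamma_3=-3\,\partial/\partial c_2$. In particular, the flow of index $2m-1$ can be nontrivial.

## 4. Complements

Nothing in this section is needed for Theorem 1.

**Proposition 2.** *Give $c_\ell$ the weight $d_\ell$. The coefficient $\gamma_\ell$ of $\Gamma_r$ is homogeneous of weight $d_\ell-r$ and depends only on $c_1,\dots,c_{\ell-1}$. Hence the integral curves of $\Gamma_r$ are polynomial in time, and $\Gamma_r=0$ for $r>\max_\ell d_\ell$.*

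*Proof.* Give $x$ weight $1$, and give constant matrices of degree $i$ weight $-i$. By induction, each entry of $\mathbf y^\ell$ is homogeneous of weight equal to its degree in $x$. Indeed, the weight $k+d_\ell$ part of $f$ satisfies the conditions that determine $f$, so it equals $f$. Thus $g_\ell$ has weight $-1$, and $T_\ell$ has weight $0$.

Suppose the field $\Gamma$ entering step $\ell$ of the Lemma has weight $-r$. Then $uE$ has weight $-r$ and $\rho E$ has weight $-d_\ell$. So $\gamma_\ell$ has weight $d_\ell-r$, and the corrected field again has weight $-r$.

Only $c_1,\dots,c_\ell$ occur in the first $\ell$ steps, and the weight of $c_\ell$ is too large for it to occur in $\gamma_\ell$. The system $\dot c_\ell=\gamma_\ell(c_1,\dots,c_{\ell-1})$ is solved by successive integration of polynomials. ∎

**Remark (uniqueness).** The field in Theorem 1 is unique, so it is the field of [VW]. Suppose that $\Gamma(V_m)=0$. For the entries of $\mathbf y^m$, the function $\Gamma(y_i)/y_i-\Gamma(y_{i-1})/y_{i-1}$ is constant in $x$ and vanishes at infinity, so it is zero. Now $y_i$ and $y_{i-1}$ are coprime over $\mathbb C(c)$ (see the Appendix), and $\deg\Gamma(y_i)<\deg y_i$. Hence $\Gamma$ kills $\mathbf y^m$.

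If $\Gamma$ kills $\mathbf y^\ell$, it kills $c_\ell$, which is a coefficient of $\tilde y$. Also $\operatorname{Wr}(\Gamma(y),\tilde y)=0$, which forces $\Gamma(y)=0$ by degrees. Descending induction gives $\Gamma=0$.

### All affine types

Let $(a_{ij})$ be any affine Cartan matrix. Let $\mathfrak g$ be the derived Kac–Moody algebra modulo its centre, with Chevalley generators $E_i,F_i,H_i$, where
$$[E_i,F_j]=\delta_{ij}H_i,\qquad [H_i,E_j]=\alpha_j(H_i)E_j=a_{ij}E_j.$$
Grade $\mathfrak g$ by $\deg F_i=1$ and $\deg E_i=-1$, and put $\Lambda=\sum_iF_i$.

Each $Z\in\mathfrak g$ of degree $r>0$ with $[Z,\Lambda]=0$ defines an mKdV flow on the operators $L=\partial+\Lambda+V$ with $\deg V=0$. Up to the sign convention for time, it is
$$X_Z(L)=\bigl[L,(e^{\operatorname{ad}U}Z)^+\bigr].$$
Here $U$ is any series of terms of negative degree such that $e^{-\operatorname{ad}U}L-\partial$ commutes with $\Lambda$. The result does not depend on $U$ [DS, §6].

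Define $d_\ell$, $\mathbf y^\ell$ and $L_\ell$ as in §2, now with
$$w_j=\prod_{i\ne j}y_i^{-a_{ij}}.$$
Formula (2) and the Appendix remain valid.

**Theorem 3.** *For every degree increasing $J$ and every such $Z$, there is a polynomial vector field $\Gamma_Z$ on $\mathbb C^m$ with $X_Z(L_m(c))=\Gamma_Z(V_m)(c)$ for all $c\in\mathbb C^m$. Proposition 2 holds for $\Gamma_Z$.*

*Proof.* Use $K\otimes\mathfrak g$ in place of matrices. Replace conjugation by $1+gE$ with the automorphism $\sigma_\ell=\exp\operatorname{ad}(gE)$, which is defined because $\operatorname{ad}E$ is locally nilpotent. For a derivation $\delta$ of $K$ and for $V$ of degree $0$,
$$
\sigma_\ell\delta=\delta-\delta(g)E,\qquad
\sigma_\ell\Lambda=\Lambda+gH_j-g^2E,\qquad
\sigma_\ell V=V-g\,\alpha_j(V)E .
$$
So $\sigma_\ell L_{\ell-1}=L_\ell$, as in Step 1.

Put $P_\ell(\Gamma)=\sigma_\ell\cdots\sigma_1(\Gamma+Z)-\Gamma$. Then (7) holds, and (6) becomes
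$$P_\ell(\Gamma)=\sigma_\ell P_{\ell-1}(\Gamma)-\Gamma(g)E.$$
The subspace $\mathfrak g^{\ge0}\oplus\mathbb CE$ is stable under $\operatorname{ad}E$. Hence $P_{\ell-1}(\Gamma)^-=0$ again implies $P_\ell(\Gamma)^-=uE$, and the rest of the Lemma is unchanged.

The recursion also shows that $P_m(\Gamma)-\sigma_m\cdots\sigma_1Z$ has only components of negative degree. By the Campbell–Hausdorff formula, $\sigma_m\cdots\sigma_1=e^{\operatorname{ad}U}$ for a series $U$ of terms of negative degree, and $e^{-\operatorname{ad}U}L_m=\partial+\Lambda$. So (7) gives the asserted identity, as in Step 3. The weight argument of Proposition 2 applies as before, since each $\sigma_\ell$ preserves weights. ∎

## Appendix. Existence of the family

For completeness we give the argument of [MV1], written at the generic point. It uses only two properties of the $w_i$. Each $w_i$ is a product of powers of the $y_h$ with $h\ne i$. Also, $y_h$ occurs in $w_i$ exactly when $y_i$ occurs in $w_h$.

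Let $\Omega_0\subset\Omega_1\subset\cdots$ be algebraic closures of the fields $\mathbb C(c_1,\dots,c_\ell)$. We show by induction that $\mathbf y^\ell$ exists and satisfies the critical point equations:

> $(*)$ For every $i$, each root $a\in\Omega_\ell$ of $y_i$ is simple, $w_i(a)\neq0$, and $y_i''(a)/y_i'(a)=w_i'(a)/w_i(a)$.

This is vacuous for $\ell=0$. Assume it for $\mathbf y^{\ell-1}$.

*Existence of $f$.* For $i=j$, condition $(*)$ says that the poles of $w/y^2$ are double and have zero residue. So $d_\ell w/y^2=(f/y)'$ for some $f\in\Omega_{\ell-1}[x]$, which means $\operatorname{Wr}(y,f)=d_\ell w$. At infinity $(f/y)'$ has leading term $d_\ell x^{d_\ell-1}$ with $d_\ell>0$, so $f$ is monic of degree $k+d_\ell$. Subtracting a multiple of $y$ removes its $x^k$ term. By the first paragraph of §3, the coefficients of $f$ lie in $\mathbb C[c_1,\dots,c_{\ell-1}]$. Hence (3) holds for all values of the parameters.

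*Condition $(*)$ for $i\ne j$.* Let $b\in\Omega_{\ell-1}$ be a root of $w$. Then $y(b)\ne0$, and so $\tilde y(b)=f(b)+c_\ell y(b)\ne0$ because $c_\ell\notin\Omega_{\ell-1}$. Since $\operatorname{Wr}(y,\tilde y)$ vanishes at $b$, we have $\log'\tilde y=\log' y$ there. If $y_j$ occurs in $w_i$, then every root of $y_i$ is such a $b$, so $(*)$ persists for $i$. Otherwise $y_i$ and $w_i$ are both unchanged.

*Condition $(*)$ for $i=j$.* Let $a$ be a root of $\tilde y$. We have just seen that $w(a)\neq0$. Evaluating $\operatorname{Wr}(y,\tilde y)=d_\ell w$ and its derivative at $a$ gives
$$
y(a)\tilde y'(a)=d_\ell\,w(a)\neq0,\qquad y(a)\tilde y''(a)=d_\ell\,w'(a).
$$
So $a$ is simple, and dividing the second equation by the first gives $(*)$. ∎

## References

[A] M. Adler, *On the Bäcklund transformation for the Gel'fand–Dickey equations*, Comm. Math. Phys. 80 (1981).

[AM] M. Adler, J. Moser, *On a class of polynomials connected with the Korteweg–de Vries equation*, Comm. Math. Phys. 61 (1978), 1–30.

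[dC] A. du Crest de Villeneuve, *From the Adler–Moser polynomials to the polynomial tau functions of KdV*, arXiv:1709.05632.

[DS] V. Drinfeld, V. Sokolov, *Lie algebras and equations of Korteweg–de Vries type*, J. Soviet Math. 30 (1985), 1975–2036.

[GM] A. Grigorev, E. Mukhin, *Monodromy free Schrödinger operators and affine $\mathfrak{sl}_2$ master functions*, arXiv:2605.30164.

[KL] V. Kac, J. van de Leur, *Equivalence of formulations of the MKP hierarchy and its polynomial tau-functions*, arXiv:1801.02845.

[MV1] E. Mukhin, A. Varchenko, *Critical points of master functions and flag varieties*, Commun. Contemp. Math. 6 (2004); arXiv:math/0209017.

[MV2] E. Mukhin, A. Varchenko, *Miura opers and critical points of master functions*, Cent. Eur. J. Math. 3 (2005); arXiv:math/0312406.

[TW] C.-L. Terng, Z. Wu, *Bäcklund transformations for Gelfand–Dickey flows, revisited*, arXiv:1510.03906.

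[VW] A. Varchenko, D. Wright, *Critical points of master functions and integrable hierarchies*, Adv. Math. 263 (2014); arXiv:1207.2274.

[VWo1] A. Varchenko, T. Woodruff, *Critical points of master functions and mKdV hierarchy of type $A^{(2)}_{2n}$*, arXiv:1702.06169.

[VWo2] A. Varchenko, T. Woodruff, *Critical points of master functions and mKdV hierarchy of type $C^{(1)}_n$*, arXiv:1811.03425.

[VWW] A. Varchenko, T. Woodruff, D. Wright, *Critical points of master functions and the mKdV hierarchy of type $A^{(2)}_2$*, arXiv:1305.5603.

[W] G. Wilson, *Habillage et fonctions $\tau$*, C. R. Acad. Sci. Paris Sér. I Math. 299 (1984).
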